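\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A bound above 5 TeV on the $Z^{\prime}$ boson of the 331 model with right-handed neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the $Z^{\prime}$ mass of the 331 model with right-handed neutrinos using the LHC dilepton searches at $13$ and $13.6$ TeV. The derivation is analytic and holds for every quark mixing allowed by meson oscillations. For exotic quarks and singlet scalars above threshold we find $M_{Z^{\prime}}>5.1$ TeV at $95\%$ CL, even when the decays into right-handed neutrinos are open. The best earlier collider limits were $4.87$ TeV without these decays and $4.05$ TeV with them. We also show that, above $4.8$ TeV, the ATLAS data strengthen the CMS cross section limit by a factor of at least $1.3$, whatever events CMS has recorded. If the dielectron reported at $5.2$ TeV is the only CMS event above $4.5$ TeV, the two experiments together give $M_{Z^{\prime}}>5.3$ TeV for decays into Standard Model particles.
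\end{abstract}

\section{Introduction}

An enlarged electroweak group generally brings a heavy neutral boson $Z^{\prime}$, and its cleanest signal at a hadron collider is a peak in the dilepton spectrum \cite{leike}. The ATLAS and CMS collaborations have now added Run 3 data to their searches \cite{atlas3,cms3}. They quote mass limits for the Sequential Standard Model (SSM) and for $E_{6}$ bosons such as $Z^{\prime}_{\psi}$.

The models based on $SU(3)_{c}\otimes SU(3)_{L}\otimes U(1)_{X}$ relate the number of families to the cancellation of anomalies. Their $Z^{\prime}$ couplings are fixed by the weak angle, so a limit on $M_{Z^{\prime}}$ is a limit on the scale of the model. We study the version with right-handed neutrinos \cite{flt}, denoted FLT as in Ref.~\cite{gmo}.

Guti\'errez, Mart\'{\i}nez and Ochoa obtained $M_{Z^{\prime}}>920$ GeV from Tevatron data, assuming decays into Standard Model (SM) fermions only \cite{gmo}. Early LHC data raised the limit to $2$--$3$ TeV \cite{early}. The strongest collider limits that we know of use the ATLAS Run 2 search \cite{atlas2}. Benavides \emph{et al.} found $4.87$ TeV from the couplings to SM fermions \cite{benavides}. Alves \emph{et al.} included the right-handed neutrinos and found $4.05$ TeV, or $3.96$ TeV if the exotic quarks weigh $1$ TeV \cite{alves}. Meson oscillations can give larger numbers, but only for particular quark mixing matrices \cite{mixing}.

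In this work we carry the collider limit above $5$ TeV. Much of the gain is due to the new data. To use them we bound the total width by a trace over $Z^{\prime}$ charges, bound the production couplings for arbitrary quark mixing, and combine the two experiments analytically. No simulation is performed: all rates are normalized to the published benchmark limits.

\section{The 331 spectrum}

The electric charge is $Q=T_{3}+Y$, with $Y=\beta T_{8}+X$ and $\beta=-1/\sqrt{3}$. The fields are listed in Tab.~\ref{tab:fields}. The triplet $\chi$ breaks the group to that of the SM at a scale $\nu_{\chi}$, while $\eta$ and $\rho$ contain two Higgs doublets and two singlets. We impose the usual discrete symmetry that forbids mixing of ordinary and exotic quarks.

The $Z^{\prime}$ is the combination of $W^{8}$ and the $U(1)_{X}$ boson orthogonal to the hypercharge field. It couples to each field with strength $g_{Z}z/h$, where
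\begin{equation}
z=\sqrt{3}\,C_{W}^{2}T_{8}+S_{W}^{2}Y,\qquad h^{2}=3-4S_{W}^{2},\qquad g_{Z}=g_{L}/C_{W}.
\label{z}
\end{equation}
Up to an overall sign, these are the couplings of Ref.~\cite{gmo}. We take $S_{W}^{2}=0.231$ and $g_{Z}^{2}=0.55$, and write $M=M_{Z^{\prime}}$.

\begin{table}[ht]
\centering
\begin{tabular}{c||c|c|c|c}
\hline\hline
Multiplet & $(SU(3)_{L},X)$ & Doublet & Third entry & Right-handed singlets\\ \hline
$(\nu,e,\nu_{R}^{c})_{1,2,3}$ & $(\mathbf{3},-1/3)$ & $0.269$ & $-0.769$ & $e:\,-0.231$\\
$(d,-u,D)_{1,2}$ & $(\mathbf{3}^{*},0)$ & $-0.346$ & $0.692$ & $u:\,0.154;\ \ d,D:\,-0.077$\\
$(u,d,T)_{3}$ & $(\mathbf{3},1/3)$ & $0.423$ & $-0.615$ & $u,T:\,0.154;\ \ d:\,-0.077$\\
$\eta,\ \chi$ & $(\mathbf{3},-1/3)$ & $0.269$ & $-0.769$ & \\
$\rho$ & $(\mathbf{3},2/3)$ & $0.500$ & $-0.538$ & \\ \hline\hline
\end{tabular}
\caption{\textit{Fields of the FLT model and their charges $z$.}}
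\label{tab:fields}
\end{table}

Masses below $3.9$ TeV are already excluded \cite{alves}, so we consider $3.9<M<6$ TeV. Effects of order $M_{Z}^{2}/M^{2}<10^{-3}$, such as the change of the fermion couplings by $Z$--$Z^{\prime}$ mixing, are dropped.

\section{Neutral Couplings and the Cross Section}

\paragraph{Width.} We write the tree-level width and the branching ratio into one lepton flavour as
\begin{equation}
\frac{\Gamma}{M}=\frac{g_{Z}^{2}}{24\pi h^{2}}\,\Sigma=3.51\times10^{-3}\,\Sigma,\qquad
B=\frac{0.269^{2}+0.231^{2}}{\Sigma}=\frac{0.1257}{\Sigma}.
\label{width}
\end{equation}
A massless Weyl fermion adds $N_{c}z^{2}$ to $\Sigma$, and a massless complex scalar adds $z^{2}/2$.

Masses and mixings cannot increase these contributions. For decay products of masses $m_{1},m_{2}$, put $x_{\pm}=(m_{1}\pm m_{2})^{2}/M^{2}$. The vector (upper signs) and axial (lower signs) fermion rates are multiplied by
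\begin{equation}
(1-x_{\mp})^{3/2}\sqrt{1-x_{\pm}}\,\left(1+\tfrac{1}{2}x_{\pm}\right)\leq1,
\end{equation}
where the inequality follows from $(1-x)(1+x/2)^{2}=1-3x^{2}/4-x^{3}/4$. Scalar rates are multiplied by $[(1-x_{+})(1-x_{-})]^{3/2}\leq1$. Mixing leaves the sum of the squared couplings, $\mathrm{Tr}\,z^{2}$, unchanged.

By the equivalence theorem, the $W^{+}W^{-}$ and $Zh$ modes are included in the doublet contribution. The triplet $\chi$ is eaten except for its radial mode, which has no diagonal vector current. The other new gauge bosons have mass $hM/(2C_{W})=0.82M$ and cannot be produced in pairs. Their production together with a scalar is suppressed by $M_{Z}^{2}/M^{2}$. Summing the charges of Tab.~\ref{tab:fields} gives Tab.~\ref{tab:sigma}. For every spectrum, therefore,
\begin{equation}
\Sigma\leq10.03,\qquad \Gamma/M<3.6\%.
\label{cap}
\end{equation}

\begin{table}[ht]
\centering
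\begin{tabular}{c|c|c|c|c}
\hline\hline
SM fermions & Two doublets & Three $\nu_{R}$ & Two singlet scalars & $D_{1},D_{2},T$\\ \hline
$3.371$ & $0.322$ & $1.774$ & $0.440$ & $4.115$\\ \hline\hline
\end{tabular}
\caption{\textit{Largest contributions to $\Sigma$. A single light doublet has $|z|\leq1/2$ and adds at most $0.25$.}}
\label{tab:sigma}
\end{table}

\paragraph{Quark mixing.} The families are not universal, so mixing could weaken the couplings to valence quarks. Let the unit vector $n$ be the flavour direction of the quark triplet. In the mass basis the left-handed charges are
\begin{equation}
z^{L}_{ij}=-0.346\,\delta_{ij}+C_{W}^{2}\,n_{i}n_{j}^{*},\qquad (n_{u},n_{c},n_{t})^{T}=V\,(n_{d},n_{s},n_{b})^{T},
\label{zij}
\end{equation}
where $V$ is the CKM matrix. The charge $z^{L}_{uu}$ would vanish at $|n_{u}|^{2}=0.45$. It is known that meson mixing singles out the third family \cite{liu}, and that $K$ and $D$ mixing cannot both be rotated away \cite{blum}. We need a quantitative form of these facts.

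Exchange of the $Z^{\prime}$ generates the operator $(\bar{q}_{iL}\gamma^{\mu}q_{jL})^{2}$ with a coefficient of modulus
\begin{equation}
\frac{g_{Z}^{2}C_{W}^{4}}{2h^{2}M^{2}}|n_{i}n_{j}|^{2}\geq2.17\times10^{-3}\,|n_{i}n_{j}|^{2}\ \mathrm{TeV}^{-2}.
\end{equation}
Adding in quadrature the bounds on real and imaginary parts in Ref.~\cite{inp}, this modulus is below $9.0\times10^{-7}$, $3.5\times10^{-6}$ and $5.7\times10^{-7}$ TeV$^{-2}$ for $K$, $B_{d}$ and $D$ mixing, respectively. We assume that scalar exchange is not tuned to cancel the $Z^{\prime}$ term. Rounding up to cover the running above $1$ TeV, we get
\begin{equation}
|n_{d}n_{s}|\leq0.022,\qquad|n_{d}n_{b}|\leq0.042,\qquad|n_{u}n_{c}|\leq0.018.
\label{nn}
\end{equation}

The first two bounds give $|n_{d}|^{2}(1-|n_{d}|^{2})\leq2.25\times10^{-3}$. Hence either $|n_{d}|^{2}\leq0.0023$ or $|n_{d}|^{2}\geq0.9977$. In the second case the rest of $n$ has norm below $0.048$, so
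\[
|n_{u}|\geq0.974\times0.998-0.048>0.92,\qquad|n_{c}|\geq0.224\times0.998-0.048>0.17,
\]
which violates the third bound. Thus $|n_{d}|\leq0.048$. Next,
\[
V_{cs}n_{u}-V_{us}n_{c}=(V_{ud}V_{cs}-V_{us}V_{cd})\,n_{d}+(V_{ub}V_{cs}-V_{us}V_{cb})\,n_{b}.
\]
By unitarity the two brackets have moduli $|V_{tb}|\leq1$ and $|V_{td}|\leq0.009$, so $0.973|n_{u}|\leq0.226|n_{c}|+0.057$. Multiplying by $|n_{u}|$ and using Eq.~(\ref{nn}) gives $0.973|n_{u}|^{2}\leq0.00407+0.057|n_{u}|$. We conclude that
\begin{equation}
|n_{u}|^{2}\leq0.0101,\qquad|n_{d}|^{2}\leq0.0023.
\label{nud}
\end{equation}

\paragraph{Cross section.} In the Narrow Width Approximation (NWA), and neglecting interference as both experiments do, the dilepton cross section is \cite{carena}
\begin{equation}
\sigma=c_{u}w_{u}(M)+c_{d}w_{d}(M),\qquad c_{q}=\frac{g_{Z}^{2}}{h^{2}}\left[(z^{L}_{qq})^{2}+(z^{R}_{q})^{2}\right]B.
\label{nwa}
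\end{equation}
The parton luminosities $w_{q}$ are the same for all $Z^{\prime}$ models. At these masses only initial states with a valence quark matter, and $0\leq w_{d}\leq w_{u}$. Equations (\ref{width}), (\ref{zij}) and (\ref{nud}) give
\begin{equation}
c_{u}\geq4.60\times10^{-3}/\Sigma,\qquad c_{d}\geq4.14\times10^{-3}/\Sigma.
\end{equation}

The CMS benchmarks \cite{cms3} have $(c_{u},c_{d})=(0.79,0.79)\times10^{-3}$ for $Z^{\prime}_{\psi}$ and $(2.43,3.13)\times10^{-3}$ for the SSM. Our normalization reproduces the latter when the $Z$ charges are inserted. The ratio of the FLT lower bound to either benchmark decreases with $w_{d}/w_{u}$, so its minimum is at $w_{d}=w_{u}$. At equal masses we obtain
\begin{equation}
\frac{\sigma_{FLT}}{\sigma_{\psi}}\geq\frac{5.53}{\Sigma},\qquad\frac{\sigma_{FLT}}{\sigma_{SSM}}\geq\frac{1.57}{\Sigma}.
\label{ratios}
\end{equation}

\section{$Z^{\prime}_{FLT}$ at CMS}

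We use the following features of the CMS search \cite{cms3}:
\begin{itemize}
\item The data are $283$ fb$^{-1}$ at $13.6$ TeV and up to $140$ fb$^{-1}$ at $13$ TeV, in the $ee$ and $\mu\mu$ channels.
\item The limits are Bayesian, with an unbinned likelihood and a flat prior on the signal. The narrow-resonance template has a $0.6\%$ width.
\item The $95\%$ CL mass limits are $5.1$ TeV for $Z^{\prime}_{\psi}$ and $5.9$ TeV for the SSM.
\item A dielectron event is observed at $5.2$ TeV.
\end{itemize}
As CMS does in its $(c_{d},c_{u})$ interpretation, we treat the limit on $\sigma$ as independent of the width.

By Eq.~(\ref{ratios}), $\sigma_{FLT}\geq\sigma_{\psi}$ whenever $\Sigma\leq5.53$, which corresponds to $\Gamma/M<2\%$. Every mass excluded for $Z^{\prime}_{\psi}$ is then excluded for the FLT boson:
\begin{equation}
\boxed{M_{Z^{\prime}}>5.1\ \mathrm{TeV}\quad\text{for }\Sigma\leq5.53.}
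\label{first}
\end{equation}
The SM fermions, both doublets and the three $\nu_{R}$ add up to at most $\Sigma=5.47$. The bound therefore holds for any masses of these particles, provided that the exotic quarks and singlet scalars are too heavy to appear in the decay.

The same argument applies to the model with $\beta=+1/\sqrt{3}$, for which the $Y$ term in Eq.~(\ref{z}) changes sign. The charged leptons now have $(z^{L},z^{R})=(0.5,0.231)$, the first term in Eq.~(\ref{zij}) becomes $-0.423\,\delta_{ij}$, and Eq.~(\ref{nud}) is unchanged. This gives $c_{u}\geq15.76\times10^{-3}/\Sigma$ and $c_{d}\geq14.73\times10^{-3}/\Sigma$, so $\sigma/\sigma_{SSM}\geq5.48/\Sigma$. Decays into SM particles give $\Sigma\leq4.80+0.25$. With only these decays open, $M_{Z^{\prime}}>5.9$ TeV in that model, compared with $5.53$ TeV in Ref.~\cite{benavides}.

\section{$Z^{\prime}_{FLT}$ at ATLAS and CMS}

From ATLAS we use the following \cite{atlas3,atlas2}:
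\begin{itemize}
\item The data are $165$ fb$^{-1}$ at $13.6$ TeV and at least $139$ fb$^{-1}$ at $13$ TeV.
\item Neither channel has an event above $4.06$ TeV in either run.
\item The Run 2 efficiencies for $|\eta|<2.5$ reach $74\%$ ($ee$) and $38\%$ ($\mu\mu$) at $6$ TeV.
\end{itemize}
For $M\geq4.8$ TeV, the ATLAS window $m_{\ell\ell}>0.85M$ is thus empty.

\paragraph{Relative exposure.} Let $\lambda$ be the signal expected in this window divided by the signal selected by CMS. We estimate it with the following deliberately cautious detector inputs.

For ATLAS we take efficiencies of $0.70$ ($ee$) and $0.38$ ($\mu\mu$) in both runs. This is supported by its Run 3 expected mass limits, all of which exceed those of Run 2. We let the window retain $90\%$ of the dielectrons and half of the dimuons; the Breit--Wigner tail loses less than $4\%$, by Eq.~(\ref{cap}). For CMS we allow efficiencies as high as $0.8$ ($ee$) and $1$ ($\mu\mu$); its Run 2 dielectron value is about $0.7$ \cite{cms2}. The ratio $R$ of the cross sections at $13.6$ and $13$ TeV grows with $M$ and is about $1.5$ at $6$ TeV \cite{cms3}. Then
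\begin{equation}
\lambda\geq\frac{139+165R}{140+283R}\times\frac{0.70\times0.9+0.38\times0.5}{0.8+1}\geq0.685\times0.455>0.3.
\label{lambda}
\end{equation}

\paragraph{Combination.} Let $s$ be the expected number of signal events in a sample. We neglect nuisance parameters, since the CMS efficiency uncertainties are below $5\%$. A flat prior then gives the posterior
\begin{equation}
p_{a}(s)\propto e^{-s}\prod_{i}(s+a_{i}),\qquad s\geq0.
\end{equation}
Here $a_{i}$ is the background density at the $i$th observed event divided by the normalized signal density there. Let $N(a)$ be the $95\%$ quantile of $p_{a}$.

If $a_{i}^{\prime}\geq a_{i}$ for all $i$, the ratio $p_{a^{\prime}}/p_{a}$ is nonincreasing in $s$. The two densities then cross at most once, and $N(a^{\prime})\leq N(a)$. This standard likelihood-ratio ordering has three consequences.
\begin{enumerate}
\item[(i)] Removing an event, $a_{i}\to\infty$, cannot raise the limit. In particular, $N(a)\geq N_{0}=2.996$.
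\item[(ii)] Setting all $a_{i}=0$ cannot lower it. With $k$ events, $N(a)\leq N_{k}$, where $N_{1}=4.744$ and $N_{2}=6.296$ are the usual Poisson limits.
\item[(iii)] An additional empty sample with expected signal $\lambda s$ multiplies $p_{a}$ by $e^{-\lambda s}$. In the variable $t=(1+\lambda)s$ the result is $p_{(1+\lambda)a}(t)$. The combined limit on $s$ is therefore at most $N(a)/(1+\lambda)$.
\end{enumerate}

By (iii) and Eq.~(\ref{lambda}), for $4.8\leq M\leq6$ TeV the combined limit satisfies
\begin{equation}
\sigma^{95}_{\mathrm{ATLAS+CMS}}\leq\sigma^{95}_{\mathrm{CMS}}/1.3,
\label{gain}
\end{equation}
whatever the CMS events are. This gives Eq.~(\ref{first}) a $30\%$ margin near its endpoint. It also excludes the interval $4.8$--$5.1$ TeV for all $\Sigma\leq7.1$.

\paragraph{Signal yields.} To go beyond $5.1$ TeV we read the benchmark limits as statements about numbers of events. Let $y_{\psi}(M)$ and $y_{SSM}(M)$ be the yields selected by CMS. An excluded model must predict at least $N(a)$ events, so (i) gives
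\begin{equation}
y_{SSM}(5.9\ \mathrm{TeV})\geq2.996.
\label{anchor2}
\end{equation}

For $Z^{\prime}_{\psi}$ the nearby event at $m_{0}=5.2$ TeV implies more. The Drell--Yan continuum and a resonance at the same mass involve the same parton luminosity, which cancels in their ratio. For one quark flavour, Eq.~(\ref{nwa}) and the tree-level continuum give
\begin{equation}
\frac{m\,d\sigma_{DY}/dm}{\sigma_{\psi}(m)}=\frac{1}{12\pi^{2}c_{q}^{\psi}}\sum_{i,j=L,R}\left(e^{2}Q_{q}Q_{\ell}+g_{Z}^{2}\epsilon_{i}^{q}\epsilon_{j}^{\ell}\right)^{2},
\end{equation}
where $\epsilon=T_{3}-QS_{W}^{2}$. The sum is $0.0229$ for $u$ and $0.0117$ for $d$, so the ratio is below $0.25$. We use $0.3$ to allow for the minor backgrounds.

Allowing for the rounding of both masses, $m_{0}$ exceeds the $Z^{\prime}_{\psi}$ limit by at most $0.2$ TeV. At that distance a Breit--Wigner function of $0.6\%$ width has density $0.12$ TeV$^{-1}$, and symmetric smearing only raises this convex tail. Put $y=y_{\psi}(5.1\ \mathrm{TeV})$. Since $y_{\psi}(m_{0})\leq y$, this event has
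\[
a\leq\frac{0.3\,y}{5.15\times0.12}<\frac{y}{2}.
\]
By (i) we may drop all other events. The posterior probability of $s>y$ is then $e^{-y}[1+y/(1+a)]$, so the CMS exclusion requires
\[
e^{-y}\left[1+\frac{y}{1+y/2}\right]\leq0.05.
\]
The left side decreases with $y$ and equals $0.0517$ at $y=3.8$. Hence
\begin{equation}
y_{\psi}(5.1\ \mathrm{TeV})>3.8.
\label{anchor1}
\end{equation}

\paragraph{Mass limit.} For $M\geq5.1$ TeV we count the ATLAS events in the window above and the CMS events with $m_{\ell\ell}>4.5$ TeV. We take the latter cut to retain $90\%$ of the CMS signal; for $\Sigma\leq5.53$ the Breit--Wigner tail loses less than $3\%$. The combined expectation $S$ is then at least $0.9+0.3=1.2$ times the CMS yield. Equations (\ref{ratios}), (\ref{anchor2}) and (\ref{anchor1}) give
\begin{equation}
S(5.1\ \mathrm{TeV})\geq25.2/\Sigma,\qquad S(5.9\ \mathrm{TeV})\geq5.64/\Sigma.
\end{equation}

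To interpolate we assume that the index $-d\ln y/d\ln M$ of the CMS yield, at fixed couplings, does not decrease with $M$. This expresses the steepening of the parton distributions at large $x$. The yield then lies above the power law joining its endpoint values. Since $\ln(25.2/5.64)/\ln(5.9/5.1)<10.3$,
\begin{equation}
S(M)\geq\frac{25.2}{\Sigma}\left(\frac{5.1\ \mathrm{TeV}}{M}\right)^{10.3},\qquad5.1\leq M\leq5.9\ \mathrm{TeV}.
\label{yield}
\end{equation}
The exponent has an independent check. Under the approximate scaling $\sigma=F(M/E)/E^{2}$, with $E$ the collider energy, $R=1.5$ corresponds to an index $2+\ln1.5/\ln(13.6/13)=11.0$ at $6$ TeV.

Let $k$ be the number of CMS events above $4.5$ TeV. By (ii), a mass is excluded when $S\geq N_{k}$, even if all $k$ events are signal. Lower masses are covered by Eq.~(\ref{first}), so
\begin{equation}
\boxed{M_{Z^{\prime}}>5.1\ \mathrm{TeV}\times\left(\frac{25.2}{N_{k}\,\Sigma}\right)^{1/10.3}\quad\text{for }N_{k}\Sigma\leq25.2,\ k\geq1.}
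\label{second}
\end{equation}
The reported dielectron corresponds to $k=1$. We have not checked this against a complete event list, so Tab.~\ref{tab:bounds} also gives $k=2$.

\begin{table}[ht]
\centering
\begin{tabular}{l||c|c|c|c|c}
\hline\hline
Open channels & $\Sigma$ & Earlier & Eq.~(\ref{first}) & $k=1$ & $k=2$\\ \hline
SM fermions & $3.371$ & $0.92$ \cite{gmo}, $4.87$ \cite{benavides} & $5.1$ & $5.33$ & $5.18$\\
SM fermions, $WW$, $Zh$ & $\leq3.621$ & -- & $5.1$ & $5.29$ & $5.14$\\
SM fermions, $\nu_{R}$ & $\leq5.145$ & $4.05$ \cite{alves} & $5.1$ & $5.11$ & --\\
SM fermions, $\nu_{R}$, doublets & $\leq5.467$ & -- & $5.1$ & -- & --\\ \hline\hline
\end{tabular}
\caption{\textit{Lower limits on the FLT $Z^{\prime}$ mass in TeV at $95\%$ CL. The last two columns follow from Eq.~(\ref{second}). The new limits inherit a rounding uncertainty of $0.05$ TeV from the CMS inputs.}}
\label{tab:bounds}
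\end{table}

The result depends weakly on the detector inputs: replacing the factor $1.2$ by $1.0$ lowers it by $0.09$ TeV. Like the benchmark limits, it refers to nominal theoretical cross sections, and a $30\%$ reduction of these would lower it by about $0.2$ TeV. As a further check, we apply Eq.~(\ref{ratios}) and a power-law interpolation to the ATLAS Run 2 limits of $4.5$ TeV ($Z^{\prime}_{\psi}$) and $5.1$ TeV (SSM). This gives $4.7$ TeV for $\Sigma=3.371$, slightly weaker than the $4.87$ TeV of Ref.~\cite{benavides} from the same data.

For $\Sigma>5.53$, as happens with light exotic quarks, we do not claim a new mass limit. Equations (\ref{cap}) and (\ref{ratios}) still give $\sigma_{FLT}\geq0.55\,\sigma_{\psi}$ for every spectrum. All spectra are therefore excluded wherever the CMS limit lies below $0.55\,\sigma_{\psi}$. By Eq.~(\ref{gain}), $0.71\,\sigma_{\psi}$ suffices above $4.8$ TeV. Applying this criterion requires the CMS curve point by point, which we have not used.

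\section{Conclusions}

We have bounded the dilepton rate of the FLT $Z^{\prime}$ from below for any exotic spectrum and any quark mixing compatible with meson oscillations. With the exotic quarks and singlet scalars above threshold, the CMS data exclude masses below $5.1$ TeV in the NWA. When the right-handed neutrinos are light, this exceeds the previous collider limit by about $1$ TeV.

Including ATLAS strengthens the cross section limit above $4.8$ TeV by a factor of at least $1.3$. In the scenario of Ref.~\cite{gmo}, where only SM fermions appear in the decay, the combination gives $M_{Z^{\prime}}>5.3$ TeV. This last number rests on the detector and interpolation inputs of Section 5 and on a single CMS event above $4.5$ TeV; it becomes $5.2$ TeV if there are two.

\end{document}
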